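\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Wp}{\mathrm W^{1,p}(\Sone)}
\newcommand{\iS}[1]{\int_{\Sone}#1\,d\sigma}
\newcommand{\nrm}[2]{\|#1\|_{#2}}

\title[Interpolation inequalities and a two-point estimate]
{Interpolation inequalities in $\mathrm W^{1,p}(\mathbb S^1)$\\
and a two-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the interpolation and logarithmic
Sobolev inequalities in $\Wp$ due to Dolbeault, Garc\'ia-Huidobro and
Man\'asevich. It rests on an estimate for functions with two values and on
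the fact that a periodic function crosses its intermediate values twice.
No minimizer, differential equation or flow is involved. The same argument
identifies the sharp constant, which was an open problem for $p>2$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

This note gives a new proof of the main theorem of Dolbeault,
Garc\'ia-Huidobro and Man\'asevich~\cite{DGM}, which extends to $p>2$ a
family of inequalities known for $p=2$ from~\cite{BE,Beckner,BVV}. The proof
in~\cite{DGM} starts from a positive minimizer of an auxiliary variational
problem. Its Euler--Lagrange equation, of $p$-Laplacian type, is tested
against two multipliers, and a second order Poincar\'e estimate then forces
the minimizer to be constant. A formal parabolic version is also given there.
Here we work directly with the level sets of an arbitrary function. This
removes all questions of existence, positivity and regularity, and it gives
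the best constant.

We identify $\Sone$ with $\mathbb R/2\pi\mathbb Z$ and write $|E|$ for the
Lebesgue measure of a set~$E$. Norms are taken with respect to
$d\sigma=dx/(2\pi)$, so that $\nrm ur^r=\iS{|u|^r}$. Functions in $\Wp$ are
real valued and are identified with their absolutely continuous
representatives. Let $\mathcal W_1$ be the set of nonzero functions in $\Wp$
with zero average. Following~\cite{DGM}, put
\[
\lambda_1^\star:=\inf_{v\in\mathcal W_1}\frac{\nrm{v'}p^2}{\nrm v2^2}\,,
\qquad
\lambda_1:=\inf_{v\in\mathcal W_1}\frac{\nrm{v'}p^2}{\nrm vp^2}\,.
\]
Both numbers are positive, because any $v\in\mathcal W_1$ vanishes somewhere
and hence satisfies $\max|v|\le2\pi\,\nrm{v'}p$. If $p\ge2$, then
$\nrm v2\le\nrm vp$ and so $\lambda_1\le\lambda_1^\star$.

\begin{theorem}\label{Thm:Main}
Let $p$, $q\in[1,+\infty)$ be such that $\max\{p,q\}\ge2$. Every $u\in\Wp$
satisfies
\begin{equation}\label{Interp}
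\nrm{u'}p^2\ge\frac{\lambda_1^\star}{p-q}\,\big(\nrm up^2-\nrm uq^2\big)
\end{equation}
when $p\neq q$, and
\begin{equation}\label{LogSob}
\nrm{u'}p^2\ge\frac2p\,\lambda_1^\star\,\nrm up^{2-p}
\iS{|u|^p\log\Big(\frac{|u|}{\nrm up}\Big)}
\end{equation}
when $p=q$ and $u\not\equiv0$. In both cases the sharp constant is
$\Lambda_{p,q}=\lambda_1^\star$. In particular,
\begin{equation}\label{Bounds}
0<\lambda_1\le\Lambda_{p,q}\le\lambda_1^\star
\quad\text{if}\quad p>2\quad\text{and}\quad q>p-1\,.
\end{equation}
\end{theorem}

Statement~\eqref{Bounds} is~\cite[Theorem~1.1]{DGM}. Whether
$\Lambda_{p,q}=\lambda_1^\star$ is left undecided in~\cite[Section~5]{DGM},
and the value of the sharp constant for $2<p<q$ is still described as open
in~\cite[Appendix~A]{DGM2}.

For $p=q=2$, inequality~\eqref{LogSob} goes back to Rothaus~\cite{Rothaus}
and Weissler~\cite{Weissler}, and it has a short semigroup proof due to
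\'Emery and Yukich~\cite{EY}. Frank and Ivanisvili~\cite{FI} recently proved
its analogue on finite cycles by means of a cubic majorant. For $p=2<q$,
inequality~\eqref{Interp} can also be reached through the monotonicity of a
period function~\cite{BDL}. That function is studied for $p>2$
in~\cite{DGM2} and for $p<2$ in~\cite{LLT}. None of these results is used
below, not even in the case $p=2$.

The ideas that we combine have classical sources. Two-point inequalities
underlie the work of Bonami~\cite{Bonami} and Gross~\cite{Gross}, where they
are tensorized. Ours is closer in form to Hoeffding's
lemma~\cite{Hoeffding}. Splitting a distribution into two-valued ones with
the same mean is a familiar device in probability, see for
instance~\cite{Pinelis}. The role of the width of a potential well is
suggested by mechanics, where the width determines the
period~\cite[\S12]{LL}. Comparison with a primitive of the rearranged
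gradient is a standard tool of symmetrization, see~\cite{ALT}.

Section~\ref{Sec:Proof} contains the whole proof of Theorem~\ref{Thm:Main}.
Section~\ref{Sec:Further} draws a consequence for symmetry breaking, and
Section~\ref{Sec:Conclusion} discusses the limits of the method.

\section{Proof of the main result}\label{Sec:Proof}

\subsection{An inequality for nearby exponents}

All cases of the theorem come from one estimate, in which the exponents $r$
and $s$ are unrelated to $p\ge1$.

\begin{proposition}\label{Prop:Step}
Let $s\ge2$ and $s-1\le r<s$. Then every $u\in\Wp$ satisfies
\begin{equation}\label{Step}
\lambda_1^\star\,\big(\nrm us^2-\nrm ur^2\big)\le(s-r)\,\nrm{u'}p^2\,.
\end{equation}
\end{proposition}

We prove it in Section~\ref{Sec:Levels}, after two lemmas.

\subsection{A two-point estimate}

For $r=1$ and $s=2$, the first lemma says that a random variable with values
$a$ and $b$ has variance at most $(b-a)^2/4$.

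\begin{lemma}\label{Lem:TwoPoint}
Let $s\ge2$ and $s-1\le r<s$. If $0<a<1<b$ and $\theta\in(0,1)$ are such
that $\theta\,b^r+(1-\theta)\,a^r=1$, then
\begin{equation}\label{TwoPoint}
\theta\,b^s+(1-\theta)\,a^s-1\le\frac{s\,(s-r)}8\,(b-a)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $\delta=s-r\in(0,1]$. Fix $\theta$ and regard $a$ and $b$ as functions
of $y\in[\theta,1)$, defined by $\theta\,b^r=y$ and $(1-\theta)\,a^r=1-y$.
At $y=\theta$ we have $a=b=1$, and both sides of~\eqref{TwoPoint} vanish.
Their derivatives with respect to $y$ are, respectively,
\[
\frac sr\,\big(b^\delta-a^\delta\big)\quad\text{and}\quad
\frac{s\,\delta}{4\,r}\,(b-a)\Big(\frac by+\frac a{1-y}\Big)\,.
\]
It is therefore enough to show that, for $\theta<y<1$,
\begin{equation}\label{Chain}
\frac{b^\delta-a^\delta}{\delta\,(b-a)}\le(a\,b)^{\frac{\delta-1}2}
\le\frac14\Big(\frac by+\frac a{1-y}\Big)\,.
\end{equation}
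With $b/a=e^{2t}$, the first inequality reads
$\sinh(\delta\,t)\le\delta\,\sinh t$, which holds because $\sinh$ is convex
on $[0,+\infty)$. For the second one, the arithmetic-geometric mean
inequality and the identity $y\,(1-y)=\theta\,(1-\theta)\,(a\,b)^r$ give
\[
\frac14\Big(\frac by+\frac a{1-y}\Big)
\ge\frac{(a\,b)^{\frac12}}{2\sqrt{y\,(1-y)}}
=\frac{(a\,b)^{\frac{1-r}2}}{2\sqrt{\theta\,(1-\theta)}}\,.
\]
Both denominators on the right are at most $1$, so the left-hand side is at
least $\max\{(a\,b)^{1/2},(a\,b)^{(1-r)/2}\}$. Since $s\ge2$, we have
$1-r\le\delta-1\le1$, and~\eqref{Chain} follows.
\end{proof}

\subsection{A comparison function}

The second lemma provides the function to which the definition of
$\lambda_1^\star$ will be applied.

\begin{lemma}\label{Lem:Comparison}
For any non-constant $u\in\Wp$ there is a function $v\in\mathcal W_1$ with
$\nrm{v'}p=\nrm{u'}p$ such that, for all $h>0$ and all measurable
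$E\subset\Sone$,
\[
\int_E|u'|\,dx\ge4\sqrt h\quad\Longrightarrow\quad
|E|\ge\big|\{v^2<h\}\big|\,.
\]
\end{lemma}

\begin{proof}
Let $g$ be the decreasing rearrangement of $|u'|$, that is, a nonnegative,
nonincreasing function on $(0,2\pi)$ with $|\{g>t\}|=|\{|u'|>t\}|$ for all
$t\ge0$. Define
\[
v(x):=\frac14\int_0^{4x}g(y)\,dy\quad\text{for}\quad0\le x\le\frac\pi2\,,
\]
and extend $v$ to $\Sone$ with the symmetries of the sine:
$v(\pi-x)=v(x)=-\,v(-x)$. Then $v\in\mathcal W_1$ and
$\nrm{v'}p=\nrm{u'}p$. Moreover,
\[
\int_E|u'|\,dx\le\int_0^\infty\min\big\{|E|,|\{g>t\}|\big\}\,dt
=\int_0^{|E|}g(y)\,dy=4\,v\big(|E|/4\big)\,.
\]
If the left-hand side is at least $4\sqrt h$, then $v\ge\sqrt h$ on
$[\,|E|/4,\pi/2\,]$. The set $\{v^2<h\}$ thus has measure at most $|E|/4$ in
each quarter of the circle.
\end{proof}

\subsection{A level set argument}\label{Sec:Levels}

\begin{proof}[Proof of Proposition~\ref{Prop:Step}]
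After replacing $u$ by a multiple of $|u|$, we may assume that $u$ is
nonnegative and non-constant, with $\nrm ur=1$. Then
$m:=\min u<1<M:=\max u$. Consider the potential
\[
V(z):=\frac2{s\,(s-r)}\,\Big(z^s-1-\beta\,(z^r-1)\Big)\,,\qquad
\beta:=\frac{M^s-m^s}{M^r-m^r}\,.
\]
The choice of $\beta$ ensures that $V(m)=V(M)=:H$. As $V$ is a strictly
convex function of $z^r$, it first decreases and then increases on $[m,M]$.
In particular, $V(u)\le H$ and $V(1)=0<H$.

Let $0<h<H$. The set $\{z\in[m,M]:V(z)<h\}$ is an interval $(a,b)$ with
$m<a<1<b<M$ and $V(a)=V(b)=h$. Choose $\theta\in(0,1)$ so that
$\theta\,b^r+(1-\theta)\,a^r=1$. The terms containing $\beta$ cancel in
$\theta\,V(b)+(1-\theta)\,V(a)$, and Lemma~\ref{Lem:TwoPoint} yields
\[
h=\theta\,V(b)+(1-\theta)\,V(a)\le\tfrac14\,(b-a)^2\,.
\]
Two arcs of $\Sone$ join a minimum point of $u$ to a maximum point. Each of
them contains an open subarc on which $a<u<b$ and along which $u$ goes from
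$a$ to $b$. Hence
\[
\int_{\{V(u)<h\}}|u'|\,dx\ge2\,(b-a)\ge4\sqrt h\,.
\]
With $v$ as in Lemma~\ref{Lem:Comparison}, we deduce by passing to
complements that $\sigma\{V(u)\ge h\}\le\sigma\{v^2\ge h\}$. An integration
in $h$ gives
\[
\iS{V(u)}\le\int_0^H\sigma\{V(u)\ge h\}\,dh\le\nrm v2^2
\le\frac{\nrm{v'}p^2}{\lambda_1^\star}=\frac{\nrm{u'}p^2}{\lambda_1^\star}\,.
\]
On the other hand, $\nrm ur=1$ and Bernoulli's inequality with exponent
$s/2\ge1$ show that
\begin{equation}\label{Bernoulli}
\iS{V(u)}=\frac2s\,\frac{\nrm us^s-1}{s-r}\ge\frac{\nrm us^2-1}{s-r}\,.
\end{equation}
This proves~\eqref{Step}.
\end{proof}

\subsection{The interpolation inequalities}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose that $p\neq q$. Cut the interval between $p$ and $q$ at the integers
that it contains. Since $\min\{p,q\}\ge1$ and $\max\{p,q\}\ge2$, each piece
$[r,s]$ satisfies $s\ge2$ and $s-r\le1$. Adding the corresponding
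inequalities~\eqref{Step} gives~\eqref{Interp}. Inequality~\eqref{LogSob} is
the limit of~\eqref{Interp} as $q\to p_+$, because
\[
\frac d{dq}\,\nrm uq^2=\frac2q\,\nrm uq^{2-q}
\iS{|u|^q\log\Big(\frac{|u|}{\nrm uq}\Big)}
\]
for any bounded $u\not\equiv0$, with the convention $0\log0=0$.

To check sharpness we use the test functions of~\cite{DGM}, namely
$u=1+\varepsilon\,v$ with $v\in\mathcal W_1$. As $v$ is bounded and has zero
average, Taylor's formula gives, as $\varepsilon\to0$,
\begin{align*}
\nrm ur^2&=1+(r-1)\,\varepsilon^2\,\nrm v2^2+O(\varepsilon^3)
\quad\text{for each }r\ge1\,,\\
\iS{u^p\log\Big(\frac u{\nrm up}\Big)}
&=\frac p2\,\varepsilon^2\,\nrm v2^2+O(\varepsilon^3)\,.
\end{align*}
If~\eqref{Interp} or~\eqref{LogSob} holds with $\Lambda$ in place of
$\lambda_1^\star$, it follows that $\nrm{v'}p^2\ge\Lambda\,\nrm v2^2$ for all
$v\in\mathcal W_1$, that is, $\Lambda\le\lambda_1^\star$. Hence
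$\Lambda_{p,q}=\lambda_1^\star$, and~\eqref{Bounds} follows from
$0<\lambda_1\le\lambda_1^\star$.
\end{proof}

\section{A consequence for symmetry breaking}\label{Sec:Further}

For $\lambda>0$, the variational problem studied in~\cite{DGM,DGM2} is
\[
\mu(\lambda):=\inf_{u\in\Wp\setminus\{0\}}
\frac{\nrm{u'}p^2+\lambda\,\nrm up^2}{\nrm uq^2}\,.
\]
Constant functions show that $\mu(\lambda)\le\lambda$. The largest $\lambda$
for which equality holds is asked for in~\cite[Appendix~A]{DGM2}. On the
circle, the answer is as follows.

\begin{corollary}\label{Cor:Threshold}
Let $2<p<q$. Then $\mu(\lambda)=\lambda$ if and only if
$\lambda\le\lambda_1^\star/(q-p)$, and in this range every minimizer is
constant.
\end{corollary}

\begin{proof}
The bound $\mu(\lambda)\ge\lambda$ is~\eqref{Interp} with $(q-p)\,\lambda$
in place of $\lambda_1^\star$, so the first claim follows from
Theorem~\ref{Thm:Main}. If $u$ is not constant, neither is $|u|$, by
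continuity. Then $\nrm us>\nrm ur$, so that~\eqref{Bernoulli} is strict for
$s>2$. Hence~\eqref{Interp} is strict, and $u$ is not a minimizer.
\end{proof}

\section{Concluding remarks and open questions}\label{Sec:Conclusion}

It is shown in~\cite{DGM} that the second order Poincar\'e estimate used
there fails with $\lambda_1^\star$ in place of $\lambda_1$. In the present
proof, the exponent $p$ plays a role only through $\nrm{v'}p=\nrm{u'}p$ and
the definition of $\lambda_1^\star$, which is why nothing is lost in the
constant. On the other hand, our argument concerns the inequalities alone.
It does not recover the results of~\cite{DGM} on non-minimizing solutions of
the Euler--Lagrange equation, nor the decay rates along the flow.

The case $1<p<2$ is raised as a question in~\cite[Section~5]{DGM}.
Theorem~\ref{Thm:Main} settles it when $q\ge2$. Some restriction on the
exponents is needed for the identity $\Lambda_{p,q}=\lambda_1^\star$. Indeed,
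every $v\in\mathcal W_1$ satisfies
$\nrm v2\le\frac12\,(\max v-\min v)\le\frac\pi2\,\nrm{v'}p$, so that
$\lambda_1^\star\ge4/\pi^2$ for all $p\ge1$. Let $u$ be a trapezoidal
function close to the indicator function of an arc of $\sigma$-measure
$e^{-1/2}$. Then $\nrm{u'}1^2=1/\pi^2$, while the derivative of
$q\mapsto\nrm uq^2$ at $q=1$ is close to $1/e>1/4$. By continuity, this
function shows that $\Lambda_{p,q}<4/\pi^2\le\lambda_1^\star$ for all $(p,q)$
near $(1,1)$. We do not know the exact set of $(p,q)\in[1,2)^2$ for which
$\Lambda_{p,q}=\lambda_1^\star$.

\end{document}
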